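# A short proof of Mortenson's double-sum Kronecker-type identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mortenson's double-sum analogue of Kronecker's identity. After multiplication by three theta functions, the difference of the two sides is forced by symmetry to be a constant multiple of one theta function. The constant is zero because every term vanishes at $x=y=z=q$. The only $q$-series result we assume is Jacobi's triple product identity.

## 1. The theorem and what is new

Throughout, $0<|q|<1$ and $U=\{u\in\mathbb C:|q|<|u|<1\}$. We write
$$(a_1,\dots,a_k;p)_\infty=\prod_{i=1}^k\prod_{n\ge0}(1-a_ip^n),\qquad J_m=(q^m;q^m)_\infty ,$$
and put
$$F(x,y,z)=\Big(\sum_{s,t\ge0}-\sum_{s,t<0}\Big)\frac{q^{st}y^sz^t}{1-xq^{s+t}},\qquad
A(x,w)=\sum_{k\in\mathbb Z}\frac{(-1)^kq^{k^2}w^k}{1+q^{2k}x}.$$
The symbol $\sum_{\rm cyc}$ denotes the sum over the three cyclic permutations of $(x,y,z)$.

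**Theorem 1** (Mortenson [1, Theorem 1.1]). *For $y,z\in U$ and $x\in\mathbb C^*\setminus q^{\mathbb Z}$,*
$$
\begin{aligned}
F(x,y,z)={}&\frac{J_1^2}{J_2}\sum_{\rm cyc}\frac{(yz,q^2/yz;q^2)_\infty}{(y,z,q/y,q/z;q)_\infty}\,A(x,yz)\\
&-\frac{2J_2^3}{(x,y,z,q/x,q/y,q/z;q)_\infty}\cdot
\frac{(xy,xz,yz,q^2/xy,q^2/xz,q^2/yz;q^2)_\infty}{(-x,-y,-z,-q^2/x,-q^2/y,-q^2/z;q^2)_\infty}.
\end{aligned}
$$

At $x=-q^{2n}$, two terms on the right have poles that cancel, and the right side is read as a limit.

**Previous work.** The only earlier proof I know is Mortenson's [1, §§2–5]. The papers [2, 3] quote the theorem from [1] and apply it to ternary quadratic forms. Related triple sums are studied in [4, 5].

Mortenson shows that both sides satisfy the same equation under $x\mapsto q^2x$. He then matches their residues at all the points $q^n$ and $-q^{2n}$, in five lemmas. Most of the work is at $x=q^n$ [1, Lemmas 4.2–4.4]. That computation splits according to the parity of $n$. It uses the transformation laws of the Appell–Lerch function $m(x,q,z)$, an iterated shift formula, and the theorem that evaluates $m(x,q,z_1)-m(x,q,z_0)$ as a theta quotient [6, Theorem 3.3].

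**What is new.** We show that the residues at $x=q^n$ need not be compared at all. We remove those poles by multiplying by a product of theta functions that is symmetric in $x,y,z$. The difference equation then leaves an unknown function of $y$ and $z$. Symmetry makes this function constant, and one evaluation shows that it is zero.

We keep Mortenson's difference equation [1, Proposition 3.1] and reprove it from the definitions. Apart from that, we need only a one-line cancellation at $x=-1$. No theorem about Appell–Lerch functions is assumed, and there are no cases. Section 4, which is not needed for Theorem 1, proves the other two main results of [1] in the same way.

## 2. Preliminaries

Jacobi's triple product identity states that, for $0<|p|<1$,
$$j(x;p):=(x,p/x,p;p)_\infty=\sum_{k\in\mathbb Z}(-1)^kp^{k(k-1)/2}x^k .$$
The zeros of $j(x;p)$ are simple and lie at $x\in p^{\mathbb Z}$. Put
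$$j(x)=j(x;q),\qquad \theta(x)=j(x;q^2),\qquad c=J_1/J_2^2 .$$
The following facts are read off from the products:
$$j(qx)=-\frac{j(x)}x,\qquad j(q^2x)=\frac{j(x)}{qx^2},\qquad \theta(q^2x)=-\frac{\theta(x)}x, \tag{1}$$
$$j(x)=c\,\theta(x)\theta(qx),\qquad c\,j(-1)=2,\qquad \lim_{x\to1}\frac{j(x;q^m)}{1-x}=J_m^3. \tag{2}$$

The next lemma combines two classical devices: a theta function is determined by its functional equation, and a symmetric function that is independent of one variable is constant.

**Lemma.** *Let $n\ge2$, $0<|p|<1$ and $\lambda\ne0$. Let $H:\mathbb C^*\times U^{n-1}\to\mathbb C$ be holomorphic in its first variable and symmetric on $U^n$. Suppose that*
$$H(x_1,\dots,x_n)=-\lambda x_1\cdots x_n\,H(px_1,x_2,\dots,x_n).$$
*Then $H=C\,j(\lambda x_1\cdots x_n;p)$ for a constant $C$.*

*Proof.* Expand $H=\sum_k h_k(x_2,\dots,x_n)\,x_1^k$. The equation gives $h_{k+1}=-\lambda x_2\cdots x_n\,p^kh_k$, so
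$$H=h_0(x_2,\dots,x_n)\,j(\lambda x_1\cdots x_n;p).$$
By symmetry, $h_0(x_2,x_3,\dots)=h_0(x_1,x_3,\dots)$ for every $x_1\in U$ at which the theta factor is nonzero. This excludes only countably many $x_1$, so a single $x_1$ serves for any two values of $x_2$. Hence $h_0$ is independent of $x_2$, and likewise of its other variables. ∎

Let $\rho(s,t)=[s\ge0]+[t\ge0]-1$, where $[P]$ is $1$ if $P$ holds and $0$ otherwise. Summing with weight $\rho$ is the same as applying $\sum_{s,t\ge0}-\sum_{s,t<0}$. For $y,z\in U$, the series $\sum\rho(s,t)q^{st}y^sz^t$ converges absolutely, because $st\ge|s|+|t|-1$ when $s,t<0$.

On a compact subset of $\mathbb C^*$ we have $|1-xq^n|\ge\frac12$ for all but finitely many $n$. Hence $F$ is meromorphic in $x\in\mathbb C^*$, with at most simple poles at $q^{\mathbb Z}$. Similarly, $A(x,w)$ is holomorphic on $(\mathbb C^*)^2$ apart from simple poles at $x\in-q^{2\mathbb Z}$. Absolute convergence justifies all the rearrangements below.

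We shall use **Kronecker's identity** [7, pp. 70–71]: for $y\in U$,
$$K(x,y):=\sum_{s\in\mathbb Z}\frac{y^s}{1-xq^s}=\frac{J_1^3\,j(xy)}{j(x)j(y)}. \tag{3}$$
It follows at once from the Lemma. For $x,y\in U$, geometric series give the symmetric form $K(x,y)=\sum\rho(r,s)q^{rs}x^ry^s$. Shifting $s$ gives $K(x,y)=yK(qx,y)$. So the Lemma, with $p=q$ and $\lambda=1$, gives $j(x)j(y)K(x,y)=Cj(xy)$. Letting $x\to1$ shows that $C=J_1^3$.

## 3. Proof of Theorem 1

Define
$$E=\frac{j(x)j(y)j(z)}{J_1^3}F(x,y,z),\qquad B(x,w)=c\,j(x)\theta(w)A(x,w),\qquad
T=2J_2^3\,\frac{\theta(xy)\theta(xz)\theta(yz)}{\theta(-x)\theta(-y)\theta(-z)}.$$
The factor $j(x)j(y)j(z)/J_1^3$ is nonzero under the hypotheses of the theorem. After multiplication by it, the theorem says that
$$H:=E-B(x,yz)-B(y,xz)-B(z,xy)+T$$
is zero. The function $H$ is symmetric on $U^3$, because there geometric series give
$$F(x,y,z)=\Big(\sum_{r,s,t\ge0}+\sum_{r,s,t<0}\Big)q^{rs+rt+st}x^ry^sz^t. \tag{4}$$

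### Step 1. The difference equation

Write $\Delta f=xyz\,f(q^2x,y,z)-f(x,y,z)$. We show that $\Delta H=0$. By (1), $\Delta T=0$.

For $E$ we use the index shift of [8, (1.15)], in the form
$$\rho(s,t)=[s=0]+[t=0]+\rho(s-1,t-1).$$
Inserting this into the definition of $F$ gives
$$
\begin{aligned}
F(x,y,z)-K(x,z)-K(x,y)
&=\frac{yz}{qx}\sum_{s,t}\rho(s,t)\,q^{st}y^sz^t\,\frac{xq^{s+t+2}}{1-xq^{s+t+2}}\\
&=\frac{yz}{qx}\big(F(q^2x,y,z)-K(y,z)\big).
\end{aligned}\tag{5}
$$
By (1) and (3), this says that
$$\Delta E=\frac{yz}{qx}\,j(x)j(yz)-j(y)j(xz)-j(z)j(xy). \tag{6}$$

Next, we have
$$A(x,w)+xA(x,q^2w)=\theta(qw),\qquad A(q^2x,w)-\frac{qx}{w}A(x,w)=\theta(qw). \tag{7}$$
The first relation holds because the denominators cancel term by term. For the second, replace $x$ by $q^2x$ in the first and use $A(x,w)=-qw\,A(q^2x,q^2w)$, which is the shift $k\mapsto k+1$.

Multiply (7) by $c\,j(x)\theta(w)$ and use (1) and (2). This gives
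$$xw\,B(x,q^2w)-B(x,w)=-j(x)j(w),\qquad xw\,B(q^2x,w)-B(x,w)=\frac{w}{qx}\,j(x)j(w).$$
Thus $\Delta B(x,yz)$, $\Delta B(y,xz)$ and $\Delta B(z,xy)$ are exactly the three terms on the right of (6). Hence $\Delta H=0$.

### Step 2. $H$ is a constant multiple of $\theta(-xyz)$

Fix $y,z\in U$. The function $E$ is holomorphic in $x\in\mathbb C^*$, since $j(x)$ cancels the poles of $F$. So are $B(y,xz)$ and $B(z,xy)$. The remaining terms, $B(x,yz)$ and $T$, have at most simple poles at $x\in-q^{2\mathbb Z}$. By (2),
$$\lim_{x\to-1}(1+x)B(x,yz)=c\,j(-1)\,\theta(yz)=2\theta(yz)=\lim_{x\to-1}(1+x)T .$$
So $H$ is regular at $x=-1$. Since $\Delta H=0$, it is regular at every $-q^{2n}$. The Lemma, with $p=q^2$ and $\lambda=-1$, now gives
$$H(x,y,z)=C\,\theta(-xyz)\qquad\text{on }\mathbb C^*\times U^2,$$
with $C$ independent of $x$, $y$ and $z$.

### Step 3. The constant is zero

No term of $F$ has $s+t=-1$, so $F$ is regular at $x=q$. Since $j(q)=0$, we get $E(q,y,z)=0$.

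The other four terms of $H$ are holomorphic near $(q,q,q)$. Each vanishes there, because $j(q)=\theta(q^2)=0$.

Setting $x=q$ and letting $y,z\to q$ within $U$ therefore gives $C\,\theta(-q^3)=0$. Since $-q^3\notin q^{2\mathbb Z}$, we conclude that $C=0$. This proves Theorem 1. ∎

## 4. The parity-restricted companions

Let $S_0$ be the part of the series (4) with $r\equiv s\equiv t\pmod 2$, and let $S_1$ be the part with $r\equiv s\not\equiv t\pmod 2$. Put $\phi(x)=j(x^2;q^4)$ and
$$K_0(x,y)=\frac{J_4^3\,\phi(xy)}{\phi(x)\phi(y)},\qquad M(x,w)=\frac{A(-x/q,-w/q)}{\theta(-w)},\qquad \Theta(x,y,z)=\frac{J_1^3\,T}{2j(x)j(y)j(z)}.$$
In the notation of [1], $M(x,w)=m(-qx/w,q^2,-w)$. Theorems 1.3 and 1.4 of [1] can then be written as follows.

**Theorem 2** (Mortenson). *For $x,y,z\in U$, with removable singularities read as limits,*
$$S_0=\sum_{\rm cyc}K_0(y,z)M(x,yz)+\Theta(x,y,z), \tag{8}$$
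$$
\begin{aligned}
S_1={}&zK_0(qy,z)M(qx,qyz)+zK_0(qx,z)M(qy,qxz)\\
&+qxy\,K_0(qx,qy)M(z,xy)+z\,\Theta(qx,qy,z).
\end{aligned}\tag{9}
$$

*Proof.* Let $g_s(u)=1/(1-u^2)$ for even $s$, and $g_s(u)=u/(1-u^2)$ for odd $s$. Summing over $r$ gives
$$S_0=\sum_{s\equiv t\ (2)}\rho(s,t)\,q^{st}y^sz^t\,g_s(xq^{s+t}).$$
This continues $S_0$ to $x\in\mathbb C^*$, with at most simple poles at the zeros of $\phi$.

With $c_0=J_4/J_2^2$, the products give
$$\phi(x)=c_0\theta(x)\theta(-x),\qquad c_0\phi(q)=1,\qquad \phi(q^2x)=-\phi(x)/x^2.$$
After multiplication by $\phi(x)\phi(y)\phi(z)/J_4^3$, identity (8) says that $H_0:=E_0-\sum_{\rm cyc}B_0(x,yz)-T_0$ is zero, where
$$E_0=\frac{\phi(x)\phi(y)\phi(z)}{J_4^3}S_0,\quad B_0(x,w)=c_0\phi(x)\theta(w)A\Big(-\frac xq,-\frac wq\Big),\quad T_0=J_2^3\frac{\theta(xy)\theta(xz)\theta(yz)}{\theta(qx)\theta(qy)\theta(qz)}.$$
Again $H_0$ is symmetric on $U^3$, and we repeat the three steps.

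*Step 1.* Let $\Delta_0f=-(xyz/q)f(q^2x,y,z)-f(x,y,z)$. By (1), $\Delta_0T_0=0$. We have $u\,g_{s+1}(u)=g_s(u)-[s\text{ even}]$. So the index shift in (5), together with (3) in base $q^4$, gives
$$S_0(x,y,z)-K_0(x,z)-K_0(x,y)=\frac{yz}{qx}\big(S_0(q^2x,y,z)-K_0(y,z)\big).$$
Hence
$$\Delta_0E_0=\frac{yz}{qx}\phi(x)\phi(yz)-\phi(y)\phi(xz)-\phi(z)\phi(xy).$$
By (7) at $(-x/q,-w/q)$, these three terms are $\Delta_0B_0(x,yz)$, $\Delta_0B_0(y,xz)$ and $\Delta_0B_0(z,xy)$. So $\Delta_0H_0=0$.

*Step 2.* The only possible poles of $H_0$ are simple ones at $x=q^{2n+1}$. As $x\to q$,
$$(1-x/q)B_0(x,yz)\to\theta(yz),\qquad (1-x/q)T_0\to-\theta(yz).$$
So $H_0$ is regular at $x=q$, and hence on all of $\mathbb C^*$. The Lemma gives $H_0=C\,\theta(xyz/q)$.

*Step 3.* At $x=1$, only the term $s=t=0$ of $S_0$ is singular, so $E_0(1,y,z)=\phi(y)\phi(z)$. As $y,z\to1$, every term of $H_0(1,y,z)$ therefore tends to zero. Since $\theta(1/q)\ne0$, we get $C=0$. This proves (8).

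It remains to deduce (9). For negative indices, $rs+rt+st\ge2(|r|+|s|+|t|)-3$. So the triple series $S_0$ is holomorphic for $|q|^2<|x|,|y|,|z|<1$, and (8) holds there by continuation. In $S_1$, shift $t$ by one and separate the terms with $t=0$:
$$S_1(x,y,z)-zS_0(qx,qy,z)=\sum_{r,s\text{ odd}}\rho(r,s)q^{rs}x^ry^s=qxy\,K_0(qx,qy).$$
Now insert (8) and use $qxy+zM(z,q^2xy)=qxy\,M(z,xy)$, which is the first relation in (7). This gives (9). ∎
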